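\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\newcommand\Z{{\mathbb Z}}
\newcommand\R{{\mathbb R}}
\newcommand\CC{{\mathcal C}}
\newcommand\HH{{\mathcal H}}
\newcommand\As{\operatorname{As}}
\newcommand\pr{\operatorname{pr}}

\begin{document}

\title{Concordance of knots colored by finite quandles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 57K45; Secondary 57K12, 57R67, 55Q52}
\keywords{dihedral quandle, quandle homology, cocycle invariant, knot concordance, homology surgery}

\begin{abstract}
We give a complete concordance invariant for even-dimensional knotted spheres colored by any finite connected quandle, and we compute the concordance groups for Fox colorings. For an odd prime $p$, the group of $p$-colored $2$-knots is $H_3^Q(R_p)=\Z_p$, so such a knot bounds a colored disk if and only if Mochizuki's cocycle vanishes on it. In even dimension $n\geq 4$ the group is
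$(\pi_nS^3\oplus(\pi_{n+1}S^3)^2\oplus\pi_{n+2}S^3)\otimes\Z_p$.
We also find out what the higher homology of $R_p$ detects. Although its rank grows exponentially, all its cocycle invariants, including the shadow and twisted ones, vanish on every knotted $n$-sphere with $n\geq 3$. On arbitrary knotted $n$-manifolds the ordinary cocycle invariants are nontrivial exactly for $n=2$ and $n\geq 4$.
\end{abstract}

\maketitle
\tableofcontents

\section{Definitions and preliminary facts}

Kervaire proved in 1965 that every knotted sphere of even dimension bounds a disk in the ball \cite{Ke}. A few years earlier, Fox had begun to study knots by coloring their diagrams with residues modulo $k$. In current language these colorings take values in the dihedral quandle $R_k$, and the homology of a quandle was introduced in order to obtain invariants of colored knots \cite{FRS,CJKLS}. This leads to two questions. When does a colored knot bound a colored disk? Which homology classes of a quandle are carried by knots?

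We write $\Z_k=\Z/k\Z$. Manifolds are smooth, compact and oriented, and homology is integral unless stated otherwise.

\begin{definition}
\begin{enumerate}
\item[(i)] A quandle is a set $X$ with an operation $*$ such that $x*x=x$ and every map $x\mapsto x*y$ is an automorphism of $(X,*)$. The group
$$\As(X)=\langle e_x,\ x\in X\mid e_y^{-1}e_xe_y=e_{x*y}\rangle$$
acts on $X$ by $x\cdot e_y=x*y$. If the action is transitive, $X$ is connected.
\item[(ii)] The rack space $BX$ has one $n$-cube for each $(x_1,\ldots,x_n)\in X^n$. Its two faces in direction $i$ are
$$(x_1,\ldots,\widehat{x_i},\ldots,x_n)\quad\text{and}\quad(x_1*x_i,\ldots,x_{i-1}*x_i,x_{i+1},\ldots,x_n).$$
The cellular chains form the rack complex $C_*^R(X)$. Dividing by the tuples with two equal neighbors gives the quandle complex $C^Q_*(X)$, with homology $H^Q_*(X)$.
\item[(iii)] Let $k>1$ be odd, and let $\omega$ be a unit that has the same order $e>1$ modulo $k$ and modulo each prime factor of $k$. We denote by $X(k,\omega)$ the set $\Z_k$ with $x*y=\omega x+(1-\omega)y$.
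\end{enumerate}
\end{definition}

The family in (iii) contains all connected quandles of prime order, and all dihedral quandles $R_k=X(k,-1)$ of odd order, for which $e=2$. The homology of $R_p$ is known.

\begin{theorem}\label{known}
Let $p$ be an odd prime.
\begin{enumerate}
\item[(i)] \cite{Mo,NP} $H_3^Q(R_p)=\Z_p$, and Mochizuki's $3$-cocycle is nonzero on a generator.
\item[(ii)] \cite{No1,Cl} For $n>1$, $H_n^Q(R_p)=\Z_p^{f_n}$, where $f_1=f_2=0$, $f_3=1$ and $f_n=f_{n-1}+f_{n-3}$.
\end{enumerate}
\end{theorem}

Part (ii) was conjectured by Niebrzydowski and Przytycki \cite{NP}. For composite orders see \cite{No2}.

An $X$-coloring of a closed submanifold $K^n\subset\R^{n+2}$ is a homomorphism from its fundamental quandle to $X$. The signed sum of the $(n+1)$-fold points of a colored diagram defines a class
$$c(K)\in H^Q_{n+1}(X),$$
and cocycle invariants are the values of cocycles on this class \cite{CJKLS,PR}. We will use the following description of $c(K)$.

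\begin{theorem}[Fenn, Rourke and Sanderson \cite{FRS}]\label{FRS}
The group $\pi_{n+1}(BX)$ is the cobordism group of framed $X$-colored closed $n$-manifolds in $\R^{n+2}$. The manifold corresponding to a transverse map $S^{n+1}\to BX$ is obtained by pulling back the middle hyperplanes of the cubes and lifting them to different heights.
\end{theorem}

Every $K$ can be framed, and $c(K)$ is, up to sign, the image of $[S^{n+1}]$ under the corresponding map. For $n\geq1$ this map lifts to the universal cover and gives a class $\tilde c(K)\in H_{n+1}(\widetilde{BX})$. The shadow and twisted invariants of \cite{PR} are images of $\tilde c(K)$, as are those with any local coefficients on $BX$.

From now on $X$ is finite and connected. We fix $x_0\in X$ and put $G=\As(X)$ and $\mu=e_{x_0}$.

\begin{definition}
Let $n\geq2$. A colored $n$-knot is a submanifold $K\subset S^{n+2}$ diffeomorphic to $S^n$, with a base point on the boundary of its exterior $E$ and a homomorphism $\pi_1E\to G$ sending the base meridian to $\mu$. It is slice if it bounds a disk in $D^{n+3}$ over whose exterior the homomorphism extends. Concordance is defined in the same way with annuli $S^n\times I\subset S^{n+2}\times I$, the base points being joined along the annulus. The set of concordance classes is denoted by $\CC_n(X)$.
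\end{definition}

For $n\geq 2$ the peripheral subgroup is generated by the meridian. Hence these homomorphisms are the same as $X$-colorings in which the base sheet has color $x_0$, and any coloring can be brought to this form by the action of $G$. As for uncolored knots, $\CC_n(X)$ is a group under connected sum at the base points, and its zero consists of the slice knots.

In Section 2 we construct a space $Y$ with the homology of $BG$, with $\pi_1Y=\Z$ and with finite higher homotopy groups. Let $LY$ be its free loop space, based at the loop $\mu$. Our first result holds for every finite connected quandle.

\begin{theorem}\label{A}
There is a homomorphism $\lambda\colon\CC_n(X)\to\pi_{n+1}(LY)$ to a finite group with the following properties.
\begin{enumerate}
\item[(i)] For even $n\geq2$ it is injective. Thus two colored $n$-knots are concordant if and only if $\lambda$ takes the same value on them.
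\item[(ii)] For odd $n\geq3$ it is surjective.
\end{enumerate}
\end{theorem}

Let $S^m\{k\}$ be the homotopy fiber of a map $S^m\to S^m$ of degree $k$.

\begin{theorem}\label{B}
For $X=X(k,\omega)$ and even $n\geq2$, the map $\lambda$ is an isomorphism, and
$$\CC_n(X)\cong\pi_n(S^{2e-1}\{k\})\oplus\pi_{n+1}(S^{2e-1}\{k\}).$$
\end{theorem}

\begin{theorem}\label{C}
Let $X=X(k,\omega)$, and let $K$ be a colored $n$-knot, $n\geq 2$.
\begin{enumerate}
\item[(i)] If $n\neq 2e-2$, then $c(K)=0$. If also $n\neq2e-3$, then $\tilde c(K)=0$.
\item[(ii)] For $n=2e-2$, the map $c$ is a homomorphism $\CC_n(X)\to H^Q_{n+1}(X)$ with image isomorphic to $\Z_k$.
\end{enumerate}
\end{theorem}

For Fox colorings these theorems take the following form.

\begin{corollary}\label{Fox}
Let $p$ be an odd prime.
\begin{enumerate}
\item[(i)] The map $c\colon\CC_2(R_p)\to H_3^Q(R_p)=\Z_p$ is an isomorphism. A $p$-colored $2$-knot is slice if and only if Mochizuki's cocycle vanishes on it.
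\item[(ii)] For even $n\geq4$,
$$\CC_n(R_p)\cong\bigl(\pi_nS^3\oplus\pi_{n+1}S^3\oplus\pi_{n+1}S^3\oplus\pi_{n+2}S^3\bigr)\otimes\Z_p.$$
\item[(iii)] For $n\geq3$, all cocycle invariants of $R_p$, including the shadow and twisted ones, vanish on every $p$-colored $n$-knot.
\end{enumerate}
\end{corollary}

So, of all the groups in Theorem \ref{known}(ii), only $H_3^Q$ contains a nonzero class $c(K)$ of a knotted sphere, and there the class is a complete concordance invariant. The vanishing in higher dimensions is special to spheres.

\begin{theorem}\label{D}
Let $p$ be an odd prime and $n\geq1$. There is an $R_p$-colored closed $n$-manifold $K\subset\R^{n+2}$, not necessarily connected, with $c(K)\neq0$ if and only if $n=2$ or $n\geq4$.
\end{theorem}

Our method comes from three sources. The idea of combining homological localization with the surgery theory of Cappell and Shaneson \cite{CS} goes back to the work of Hausmann and Vogel on homology spheres \cite{HV}, and of Vogel and Le Dimet on embeddings and links \cite{Vo,LD}. The slicing argument is related to Cochran's criterion for links in $S^4$ \cite{Co}. Finally, we describe $BX$ as a homotopy fiber. This description is due to Nosaka \cite{No2}, following Clauwens \cite{Cl}, and it involves a version of Brand's classifying space \cite{Br}. We need it in a form compatible with knot diagrams, which we prove in the Appendix. For classical knots, Kjuchukova and Orr \cite{KO} study the different problem of extending a coloring over a surface of arbitrary genus. We do not know of an earlier computation of the groups $\CC_n(X)$, or of the classes $c(K)$ carried by spheres of dimension at least $3$.

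\section{A concordance invariant}

In this section we construct $Y$ and $\lambda$. A \emph{homology equivalence} is a map inducing an isomorphism on integral homology. We use $\mu$ also for a loop in $BG$ representing $\mu$.

\begin{lemma}\label{Y}
The commutator subgroup $G'$ is finite. There is a homology equivalence $\varepsilon\colon BG\to Y$, where $Y$ is nilpotent, $\pi_1Y=\Z$, and $\pi_jY$ is finite for $j\geq2$.
\end{lemma}

\begin{proof}
The elements of $G$ that act trivially on $X$ are central. Hence the center has finite index, and $G'$ is finite by Schur's theorem. Since $X$ is connected, $\mu$ normally generates $G$, and $G=G'\rtimes\langle\mu\rangle$. Choose $d\geq1$ with $\mu^d$ central. Then $\Gamma=G/\langle\mu^d\rangle$ is a finite group with abelianization $\Z_d$.

Let $\widehat Y$ be the product of the $p$-completions $B\Gamma^\wedge_p$ over the primes dividing $|\Gamma|$. The map $B\Gamma\to B\Gamma^\wedge_p$ is a mod $p$ homology equivalence, the homotopy groups of $B\Gamma^\wedge_p$ are finite $p$-groups, and its fundamental group is the largest $p$-quotient of $\Gamma$ \cite[VII.4]{BK}. This quotient is cyclic, since its abelianization is. So $\widehat Y$ is nilpotent, $\pi_1\widehat Y=\Z_d$, and $B\Gamma\to\widehat Y$ is a homology equivalence.

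The map $BG\to B\Gamma$ is a principal circle bundle, pulled back from the bundle $B\Z\to B\Z_d$. Let $Y$ be the pullback of the same bundle to $\widehat Y$. The Gysin sequence shows that $BG\to Y$ is a homology equivalence. The other claims follow from the homotopy sequence of the bundle.
\end{proof}

Let $K$ be an $n$-knot, $n\geq2$. Then $\partial E=K\times S^1$, and the projection to $S^1$ extends to a map $\theta\colon E\to S^1$, uniquely up to homotopy rel $\partial E$. A coloring is the same as a homotopy class rel $\partial E$ of maps $f\colon E\to BG$ with $f=\mu\theta$ on $\partial E$.

Let $T$ be any nilpotent space with a loop $\ell$, and let $q\colon E\to T$ equal $\ell\theta$ on $\partial E$. The inclusion of the base meridian $m$ into $E$ is a homology equivalence. By obstruction theory in a principal refinement of the Postnikov tower of $T$, restriction from $E$ to $m$ is a weak equivalence of spaces of maps into $T$. Hence there is a homotopy $H$ from $\ell\theta$ to $q$ rel $m$, and it is unique up to homotopy. On $K\times S^1$, the map $H$ is a homotopy from $\ell\theta$ to itself. It is therefore a based map $K\to\Omega LT$, where $LT$ is based at $\ell$. Denote its class by
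$$\lambda(q)\in\pi_n(\Omega LT)=\pi_{n+1}(LT).$$
This class is natural in $T$.

\begin{definition}
For a colored knot we put $\lambda(K)=\lambda(\varepsilon f)\in\pi_{n+1}(LY)$.
\end{definition}

The exterior of a concordance is also a homology circle, so the same construction applied to it shows that $\lambda$ is a concordance invariant. The exterior of a connected sum is the union of the two exteriors along neighborhoods of the base meridians, so $\lambda$ is additive. The exact sequence
\begin{equation}\label{seq}
\pi_{n+2}(Y)\longrightarrow\pi_{n+1}(LY)\longrightarrow\pi_{n+1}(Y)
\end{equation}
shows that the target is finite.

By the homotopy extension property, $q$ is homotopic rel $\partial E$ to a map which is given by $H|_{\partial E}$ on a collar and by $\ell\theta$ elsewhere. We record one consequence. Let $M(K)=E\cup(D^{n+1}\times S^1)$, and extend $q$ over $M(K)$ by $\ell\circ\pr$. Then $q$ is homotopic to a composition
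\begin{equation}\label{factor}
M(K)\longrightarrow S^{n+1}\times S^1\longrightarrow T,
\end{equation}
where the first map has degree one and the second is adjoint to $\lambda(q)$.

All pullbacks below are homotopy pullbacks.

\begin{lemma}\label{pull}
Let $T$ be a connected nilpotent space, and let $T\to Y$ be onto on $\pi_1$. Then $T\times_YBG\to T$ is a homology equivalence. The same holds with $B\Gamma\to\widehat Y$ in place of $\varepsilon$.
\end{lemma}

\begin{proof}
The map $T\to Y$ is a nilpotent fibration with connected fiber, so $\pi_1Y$ acts nilpotently on the homology of the fiber \cite[II.4, II.5]{BK}. A homology equivalence induces an isomorphism with coefficients in any nilpotent module, by induction on the length of the module. Now compare the Serre spectral sequences of $T\times_YBG\to BG$ and $T\to Y$. The second statement has the same proof.
\end{proof}

Let $A$ be the pullback of $\varepsilon$ along $\varepsilon\mu\colon S^1\to Y$. The loop $\mu$ gives a section $\tilde\mu$ of $A\to S^1$.

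\begin{lemma}\label{Alem}
The space $A$ has finite type, $A\to S^1$ is a homology equivalence, and $\tilde\mu$ normally generates $\pi_1A$.
\end{lemma}

\begin{proof}
The fiber of $A\to S^1$ is connected and has finite homotopy groups, which gives the first claim. The second is Lemma \ref{pull}. The map $\pi_1A\to G$ is onto, and its kernel is a quotient of $\pi_2Y$. Since $\mu$ normally generates $G$, the group $\pi_1A/\langle\!\langle\tilde\mu\rangle\!\rangle$ is abelian. It is trivial because $\tilde\mu$ generates $H_1(A)$.
\end{proof}

\section{The proof of the classification theorem}

We call a pair a \emph{$\Z$-Poincar\'e pair} if it satisfies Poincar\'e duality with constant integer coefficients. We need the following part of homology surgery theory.

\begin{theorem}[Cappell and Shaneson {\cite[Chapter I]{CS}}]\label{CS}
Let $N$ be a manifold of dimension $m\geq5$ with a degree one normal map to a connected finite $\Z$-Poincar\'e pair, and suppose that the map on the boundary is a homology equivalence. Assume that one of the following holds:
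\begin{enumerate}
\item[(a)] $m$ is odd;
\item[(b)] $N$ is closed, and the map is the boundary of a degree one normal map to a finite $\Z$-Poincar\'e pair $(P,P')$ with $\pi_1P'\to\pi_1P$ an isomorphism.
\end{enumerate}
Then the map is normally cobordant rel boundary to a homology equivalence that induces an isomorphism on $\pi_1$.
\end{theorem}

Indeed, the obstruction lies in $\Gamma_m(\Z[\pi_1]\to\Z)$. For odd $m$ this group injects into $L_m(\Z)=0$, and in case (b) the obstruction vanishes by the $\pi$--$\pi$ theorem.

We add two standard remarks. First, targets of finite type are allowed. Such a target can be replaced by a high skeleton, together with finitely many cells of the next dimension that kill the top homology of the skeleton. Second, suppose that $P\to T$ is a homology equivalence to a manifold, or of pairs to a manifold with boundary. Then there is a degree one normal map to $P$. To see this, pull back the stable normal bundle of $T$. The map of Thom spectra is an equivalence, so the collapse class of $T$ lifts, and transversality gives the normal map.

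\begin{proof}[Proof of Theorem \ref{A}(i)]
Let $n$ be even and $\lambda(K)=0$. Then $\varepsilon f$ is homotopic to $\varepsilon\mu\theta$ rel $\partial E$. Such a homotopy is a lift $\tilde f\colon E\to A$ of $f$ which equals $\tilde\mu\theta$ on $\partial E$.

By Kervaire's theorem, $K$ bounds a disk $\Delta\subset D^{n+3}$, over which the coloring need not extend. Let $N_0$ be the exterior of $\Delta$. It is a framed homology circle with boundary $M=E\cup(\Delta\times S^1)$. Extend $\tilde f$ over $M$ by $\tilde\mu\circ\pr$. The composition $M\to A\to S^1$ extends over $N_0$. By Lemma \ref{Alem}, the map $A\to S^1$ induces an isomorphism on framed bordism. Hence $M$ bounds a framed manifold $N$ over which $\tilde f$ extends.

The pair $(A,M)$ given by the mapping cylinder of $\tilde f$ is a $\Z$-Poincar\'e pair, because both it and $(N_0,M)$ are homology equivalent to $(S^1,M)$. The map $(N,M)\to(A,M)$ is a degree one normal map of odd dimension $n+3\geq5$. By Theorem \ref{CS}(a), we may assume that $N\to A$ induces isomorphisms on $\pi_1$ and on homology.

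By Lemma \ref{Alem}, the manifold $N\cup(\Delta\times D^2)$ is simply connected and acyclic. Its boundary is $S^{n+2}$, so it is diffeomorphic to $D^{n+3}$. This includes the case $n+3=5$ \cite[\S9]{Mi}. The resulting diffeomorphism of $S^{n+2}$ is isotopic to one that fixes a ball containing $K$. Thus $\Delta\times0$ is a slice disk for $K$, and the map $N\to A\to BG$ extends the coloring over its exterior.
\end{proof}

We turn to realization. Represent an element of $\pi_{n+1}(LY)$ by a map $g\colon S^{n+1}\times S^1\to Y$ that restricts to $\varepsilon\mu$ on $*\times S^1$. Let $A_g$ be the pullback of $\varepsilon$ along $g$. It fibers over $S^{n+1}$ with fiber $A$, so $\pi_1A_g=\pi_1A$. By Lemma \ref{pull}, the map $A_g\to S^{n+1}\times S^1$ is a homology equivalence. Let $I\subset\pi_{n+1}(LY)$ be the image of $\pi_{n+2}(Y)$ in \eqref{seq}.

\begin{lemma}\label{real}
Let $n\geq3$. Suppose that a map from a closed $(n+2)$-manifold $M$ to $A_g$ induces isomorphisms on $\pi_1$ and on homology. Then there is a colored $n$-knot $K$ with $\lambda(K)\equiv\pm[g]$ modulo $I$. If $[g]\in I$, then $\lambda(K)=\pm[g]$.
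\end{lemma}

\begin{proof}
Embed $D^{n+1}\times S^1$ in $M$ with core representing $\tilde\mu$, and arrange that the map to $A_g$ equals $\tilde\mu\circ\pr$ there. Let $E$ be the closure of the complement. By Lemma \ref{Alem}, the manifold $E\cup(S^n\times D^2)$ is a homotopy sphere. After taking a connected sum with its inverse inside $E$, we may assume that it is $S^{n+2}$. Put $K=S^n\times0$, with the coloring $f\colon E\to A_g\to BG$.

Let $T=S^{n+1}\times S^1$, and let $q\colon M\to A_g\to T$ be the composition. Then $\varepsilon f\simeq gq$ rel $\partial E$, so $\lambda(K)=g_*\lambda(q)$. We have
$$\lambda(q)\in\pi_{n+1}(LT)=\pi_{n+1}(S^{n+1})\oplus\pi_{n+2}(S^{n+1}).$$
By \eqref{factor}, the first coordinate of $\lambda(q)$ is the degree of $q$, which is $\pm1$. The map $g_*$ sends $(1,0)$ to $[g]$, and sends the second summand into $I$ by composition with $g|_{S^{n+1}}$. If $[g]\in I$, then $g|_{S^{n+1}}$ is null-homotopic.
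\end{proof}

\begin{proof}[Proof of Theorem \ref{A}(ii)]
Let $n\geq3$ be odd. For every $g$ there is a degree one normal map to $A_g$, and Theorem \ref{CS}(a) provides the manifold required in Lemma \ref{real}. So the image of $\lambda$ contains $I$ and maps onto the quotient by $I$.
\end{proof}

\section{The concordance groups for dihedral quandles}

In this section and the next, $X=X(k,\omega)$. We first identify $G$ and $Y$.

The group $G'$ is a central extension of the group $\Z_k$ of translations of $X$, so it is abelian. Let $t$ denote conjugation by $\mu$. From $G=G'\rtimes\langle\mu\rangle$ we get $G'=(t-1)G'$. As $G'$ is finite, $t-1$ is injective on it, and so the central kernel is trivial. Thus $G=\Z_k\rtimes\langle\mu\rangle$, and the stabilizer of $x_0$ is $\langle\mu\rangle$.

Take $d=e$ in Lemma \ref{Y}, so that $\Gamma=\Z_k\rtimes\Z_e$. Since $e$ divides $p-1$ for every prime $p\mid k$, it is prime to $k$. Hence
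$$\widehat Y=V\times B\Z_e,\qquad Y=V\times S^1,\qquad V=\prod_{p\mid k}B\Gamma^\wedge_p,$$
and $\varepsilon\mu$ is the loop $*\times S^1$. A theorem of F.~Cohen (see \cite{Coh,BL}) states that $\Omega B(\Z_{p^r}\rtimes\Z_e)^\wedge_p\simeq S^{2e-1}\{p^r\}$ when $e>1$ divides $p-1$ and $\Z_e$ acts faithfully. Therefore
\begin{equation}\label{loops}
\Omega V\simeq S^{2e-1}\{k\},\qquad \pi_{n+1}(LY)=\pi_{n+1}(V)\oplus\pi_{n+2}(V).
\end{equation}
We write $\lambda=(a,b)$ accordingly. The second summand is $I$.

We will also need the homology of $\Omega V$. Let $S=S^{2m+1}$, $m\geq1$, so that $H_*(\Omega S)=\Z[z]$ with $z$ of degree $2m$. In the Wang sequence of $\Omega S\to S\{k\}\to S$, the differential is multiplication by $\pm kz$. Hence
\begin{equation}\label{wang}
H_*(S\{k\})=\Z[z]/(kz).
\end{equation}

\begin{proof}[Proof of Theorem \ref{B}]
By Theorem \ref{A}(i) and \eqref{loops}, it remains to prove that $\lambda$ is onto.

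\emph{The case $n=2$.} For $e\geq3$ the target is zero. For $e=2$ it is $\pi_3(V)=\Z_k$, since $\pi_3(S^3\{k\})=0$ for odd $k$. Let $K$ be the $2$-twist-spun $(2,k)$-torus knot. It is fibered, with fiber a punctured lens space $L(k,1)$ and monodromy acting by $-1$ on $\pi_1$ \cite{Ze}. Its group is therefore $G$, which gives a coloring. The manifold $M(K)$ is the mapping torus of the lens space. By the Wang sequence it represents a generator of $H_4(G)\cong H_3(\Z_k)=\Z_k$. By \eqref{factor}, its class in $H_4(Y)=H_3(V)\otimes H_1(S^1)$ is the Hurewicz image of $a$. So $\lambda(K)$ is a generator.

From now on $n\geq4$ is even.

\emph{The summand $\pi_{n+2}(V)$.} Let $\hat b\colon S^{n+1}\to\Omega V$ be given, and put $g(y,s)=(\hat b(y)(s),s)$. By \eqref{wang}, the reduced homology of $\Omega V$ is odd torsion and lies in even degrees. After inverting $2$, the oriented bordism ring is torsion-free and lies in even degrees. The Atiyah--Hirzebruch spectral sequence then shows that the reduced oriented bordism of $\Omega V$ vanishes in odd degrees. Thus $\hat b$ extends over a manifold $P$ with $\partial P=S^{n+1}$. Since $\Omega V$ is simply connected, we may make $P$ simply connected by surgery.

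The same formula extends $g$ to a map $P\times S^1\to Y$. Let $A_P$ be the pullback of $\varepsilon$ along it. By Lemma \ref{pull}, the map
$$(A_P,A_g)\longrightarrow(P\times S^1,S^{n+1}\times S^1)$$
is a homology equivalence of pairs, so there is a degree one normal map to $(A_P,A_g)$. As $\pi_2Y=0$, we have $\pi_1A=G$. The map $\pi_1A\to\pi_1A_P$ is onto because $P$ is simply connected, and it is injective because $A_P$ maps to $BG$. Theorem \ref{CS}(b) now provides the manifold required in Lemma \ref{real}. Hence the image of $\lambda$ contains $I$.

\emph{The summand $\pi_{n+1}(V)$.} Let $a\colon S^{n+1}\to V$ be given, and let $\Lambda=S^{n+1}/\Z_e$ be the standard lens space. Map $\Lambda$ to $\widehat Y=V\times B\Z_e$ as follows. The first coordinate is a degree one map to $S^{n+1}$ followed by $a$, and the second is the classifying map.

Let $A_\Lambda$ be the pullback of $B\Gamma\to\widehat Y$ to $\Lambda$. Then $\pi_1A_\Lambda=\Gamma$. The space $\Lambda$ is nilpotent, since its deck transformations are homotopic to the identity, so $A_\Lambda\to\Lambda$ is a homology equivalence by Lemma \ref{pull}. The dimension $n+1\geq5$ is odd. By Theorem \ref{CS}(a), there is a closed manifold $\Sigma$ with a map to $A_\Lambda$ that induces isomorphisms on $\pi_1$ and on homology.

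Now pull back the circle bundle $Y\to\widehat Y$. Over $\Lambda$ we obtain
$$S^{n+1}\times_{\Z_e}S^1\cong S^{n+1}\times S^1,$$
with a map $g$ to $Y$ whose restriction to $S^{n+1}$ is $e$ times $a$. Over $A_\Lambda$ we obtain $A_g$. Over $\Sigma$ we obtain a closed manifold $M$ with $\pi_1M=G$. The map $M\to A_g$ is an isomorphism on $\pi_1$, and on homology by the Gysin sequence. Lemma \ref{real} gives a knot whose invariant has first coordinate $\pm ea$. Since $e$ is prime to $k$, multiplication by $e$ is an automorphism of $\pi_{n+1}(V)$. This ends the proof.
\end{proof}

For an odd prime $p$ and $j\geq4$, the group $\pi_j(S^3\{p\})$ is the mod $p$ homotopy group $\pi_{j+1}(S^3;\Z_p)$. By the universal coefficient theorem it is isomorphic to $(\pi_jS^3\oplus\pi_{j+1}S^3)\otimes\Z_p$. This proves Corollary \ref{Fox}(ii).

By Serre's theorems, the first $p$-torsion in $\pi_*(S^3)$ is a $\Z_p$ in degree $2p$, and $p$-torsion occurs in infinitely many degrees. So $\CC_n(R_p)=0$ for even $n$ with $2<n<2p-2$, we have $\CC_{2p-2}(R_p)=\Z_p$, and $\CC_n(R_p)\neq0$ for infinitely many even $n$. For example:
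$$\begin{array}{c|cccccc}
n&2&4&6&8&10&12\\ \hline
\CC_n(R_3)&\Z_3&\Z_3&\Z_3&\Z_3^3&\Z_3&\Z_3^3
\end{array}$$

\section{Dihedral cocycles vanish on $n$-knots for $n\geq3$}

Let $U=BG\cup_\mu D^2$, and let $F$ be the homotopy fiber of $BG\to U$, with connecting map $\partial\colon\pi_{n+2}(U)\to\pi_{n+1}(F)$. A colored knot determines a class
$$\tau(K)=f\cup\pr\colon\ S^{n+2}=E\cup(K\times D^2)\longrightarrow U.$$
The following proposition is proved in the Appendix.

\begin{proposition}\label{model}
There are maps $i\colon F\to BX$ and $r\colon BX\to F$ with $ri\simeq\mathrm{id}$ and the following properties.
\begin{enumerate}
\item[(i)] The map $r_*\colon H_*(BX)\to H_*(F)$ factors through $H^Q_*(X)$.
\item[(ii)] The class of a colored $n$-knot $K$ in $\pi_{n+1}(BX)$ is $\pm i_*\partial\tau(K)$.
\end{enumerate}
\end{proposition}

We write $h$ for Hurewicz homomorphisms. The vanishing theorem rests on the next lemma.

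\begin{lemma}\label{hur}
Let $k$ be odd, $m\geq1$ and $S=S^{2m+1}$. The map $h\colon\pi_n(S\{k\})\to H_n(S\{k\})$ is an isomorphism for $n=2m$, and is zero for every other $n>0$.
\end{lemma}

\begin{proof}
The first claim is the Hurewicz theorem. By \eqref{wang}, it remains to consider $n=2mj$ with $j\geq2$.

Replace $\Omega S\to S\{k\}$ by a fibration with total space $\Omega'$ and fiber $\Omega''$. Both spaces are equivalent to $\Omega S$, and the inclusion sends $z^l$ to $\pm k^lz^l$. So $H_{2ml}(\Omega',\Omega'')$ is cyclic of order $k^l$, generated by $z^l$.

An element of $\pi_n(S\{k\})=\pi_n(\Omega',\Omega'')$ has a relative Hurewicz image $uz^j$ with $u\in\Z$. By \eqref{wang}, it is enough to show that $k$ divides $u$. For $0<l<j$, let $\gamma_l\in H^{2ml}(\Omega')$ be dual to $z^l$. This class pulls back to zero on the disk $D^n$, so
$$0=\gamma_l\cap uz^j=u\binom jl z^{j-l}\quad\text{in } H_{2m(j-l)}(\Omega',\Omega'').$$
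That is, $k^{j-l}$ divides $u\binom jl$.

Let $p^r$ be the exact power of a prime $p$ dividing $k$. If $j$ is not a power of $p$, then some $\binom jl$ is prime to $p$, and so $p^r\mid u$. If $j$ is a power of $p$, take $l=j/p$. Then $p$ divides $\binom jl$ exactly once, and $j-l\geq2$ because $p$ is odd. So $p^{2r-1}\mid u$, and again $p^r\mid u$.
\end{proof}

Next we compute the homology of $F$. Let $U'=(V\times S^1)\cup D^2$, with the disk attached along $*\times S^1$, and let $F'$ be the homotopy fiber of $V\times S^1\to U'$. The map $U\to U'$ induced by $\varepsilon$ is a homology equivalence of simply connected spaces, hence a homotopy equivalence. By Zeeman's comparison theorem, $F\to F'$ is a homology equivalence.

The space $U'$ is the homotopy pushout of $V\times S^1\leftarrow S^1\to *$. Taking fibers over $V$, we see that the fiber of the projection $U'\to V$ is the homotopy pushout of $S^1\leftarrow\Omega V\times S^1\to\Omega V$. This is the join
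$$\Omega V*S^1\simeq\Sigma W,\qquad W=\Sigma\Omega V.$$
Let $\kappa\colon\Sigma W\to U'$ be the inclusion of this fiber. Both $V\times S^1$ and $U'$ lie over $V$, so $F'$ is the fiber of the map $S^1\to\Omega V*S^1$ between their fibers. That map is null-homotopic, and therefore
\begin{equation}\label{fiber}
F'\simeq S^1\times\Omega\Sigma W.
\end{equation}
The composition of $\Omega\kappa$ with the connecting map $\Omega U'\to F'$ is the inclusion of the second factor.

\begin{lemma}\label{formula}
Let $\lambda(K)=(a,b)$, and let $\hat a\colon S^n\to\Omega V$ be the adjoint of $a$. Up to the signs of the two terms,
$$\tau(K)=\kappa\circ\Sigma^2\hat a+j_*b\quad\text{in }\pi_{n+2}(U'),$$
where $j\colon V\to U'$ is the inclusion.
\end{lemma}

\begin{proof}
As in Section 2, deform $\varepsilon f$ so that it is given by the homotopy $H|_{\partial E}$ on a collar and by $\varepsilon\mu\theta$ on the rest of $E$. Then $\tau(K)$ factors through a degree one map $S^{n+2}\to K*S^1$. It is followed by the join of $\lambda(K)\colon K\to\Omega LY$ with the identity of $S^1$, and then by a map $\Omega LY*S^1\to U'$ which does not depend on $K$. Hence $\tau(K)$ is an additive function of $\lambda(K)$, and we may evaluate this function on each summand.

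For $(a,0)$, the homotopy is $(y,t,s)\mapsto(\hat a(y)(t),s)$, which gives $\kappa\circ(\hat a*\mathrm{id})$. For $(0,b)$, the homotopy is stationary outside a small ball in $K\times I\times S^1$, on which its $V$-coordinate represents $b$. The stationary homotopy gives a map into $D^2$, so $(0,b)$ gives $j_*b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Let $\hat b\colon S^{n+1}\to\Omega V$ be the adjoint of $b$. By Lemma \ref{formula}, the adjoint of $\tau(K)$ in $\pi_{n+1}(\Omega U)$ is, up to signs, the sum of the two maps
$$S^{n+1}\xrightarrow{\ \Sigma\hat a\ }W\longrightarrow\Omega\Sigma W\longrightarrow\Omega U'
\qquad\text{and}\qquad
S^{n+1}\xrightarrow{\ \hat b\ }\Omega V\longrightarrow\Omega U'.$$
By Lemma \ref{hur} and \eqref{loops}, we have $h(\hat a)=0$ unless $n=2e-2$, and $h(\hat b)=0$ unless $n=2e-3$. The space $\Omega U$ is simply connected, so the map $\Omega U\to F\to BX$ lifts to the universal cover. By Proposition \ref{model}(ii), $\tilde c(K)=0$ for all other $n$.

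For $c(K)$ we use $H_*(F)\cong H_*(F')$. The class $j_*b$ comes from $V\times S^1$, so its boundary in $\pi_{n+1}(F')$ is zero. By \eqref{fiber}, the class $h(\partial\tau(K))$ is therefore, up to sign, the image of $h(\hat a)$ under
$$H_n(\Omega V)\cong H_{n+1}(W)\longrightarrow H_{n+1}(\Omega\Sigma W)\longrightarrow H_{n+1}(F').$$
These maps are injective, the middle one by James's splitting.

By Proposition \ref{model}(ii), $c(K)$ is the image of $\pm h(\partial\tau(K))$ under the map $H_{n+1}(F)\to H^Q_{n+1}(X)$ induced by $i$. This map is injective by Proposition \ref{model}(i), since $r_*i_*$ is the identity. So $c(K)$ is the image of $h(\hat a)$ under an injective homomorphism. It vanishes for $n\neq2e-2$. For $n=2e-2$, Theorem \ref{B} shows that $a$ takes every value in $\pi_{n+1}(V)=\Z_k$, and Lemma \ref{hur} completes the proof.
\end{proof}

For $e=2$, part (i) of the theorem gives Corollary \ref{Fox}(iii). By Theorem \ref{B} we have $\CC_2(R_p)=\Z_p$, so part (ii) and Theorem \ref{known}(i) give Corollary \ref{Fox}(i).

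\section{Dihedral cocycles are nontrivial on knotted manifolds}

\begin{proof}[Proof of Theorem \ref{D}]
Let $X=R_p$, so that $W=\Sigma S^3\{p\}$. By Theorem \ref{FRS}, the classes $c(K)$ form the image of $\pi_{n+1}(BX)$ in $H^Q_{n+1}(X)$.

We first construct nonzero classes. The map $\Sigma\Omega S^3\to W$ and the splitting $\Sigma\Omega S^3\simeq\bigvee_{j\geq1}S^{2j+1}$ give elements $u_j\in\pi_{2j+1}(W)$. By \eqref{wang}, they are nonzero in mod $p$ homology. Regard them as elements of $\pi_*(\Omega\Sigma W)$.

The ring $H_*(\Omega\Sigma W;\Z_p)$ is the tensor algebra on $\widetilde H_*(W;\Z_p)$. In it, the Samelson product of $u_1$ and $u_j$ has Hurewicz image $\pm(u_1u_j+u_ju_1)$. This is nonzero, also for $j=1$, since $p$ is odd. We thus have spherical classes that are nonzero in homology in the degrees $2j+1$ and $2j+4$ for all $j\geq1$.

Map these classes by $\Omega\Sigma W\to\Omega U'\simeq\Omega U\to F$. By \eqref{fiber}, they remain nonzero in $H_*(F)$. Their images under $i$ are spherical classes of $BX$, and they are nonzero in $H^Q_*(X)$ by Proposition \ref{model}(i). This covers $n=2$ and all $n\geq4$.

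For $n=1$ we have $H_2^Q(R_p)=0$. Let $n=3$. We have $H_3(\Omega\Sigma W)=\Z_p$ and $H_4(\Omega\Sigma W)=0$. By \eqref{fiber}, $H_4(F)=\Z_p$, and no nonzero element of it is spherical, because spheres in $F'$ come from $\Omega\Sigma W$. The map $H_4^Q(R_p)\to H_4(F)$ of Proposition \ref{model}(i) is onto. It is an isomorphism, since $f_4=1$ in Theorem \ref{known}(ii). Hence $c(K)=0$.
\end{proof}

In particular, the group $H_4^Q(R_p)$, which was shown to be nonzero in \cite{NP}, contains no nonzero class $c(K)$ of a $3$-manifold in $\R^5$.

\section{Future directions}

For even $n$ we have proved that $\lambda$ is injective for all finite connected quandles, but that it is onto only for the quandles $X(k,\omega)$. In general one meets an even-dimensional surgery obstruction. We expect it to be $2$-primary, which suggests the following statement.

\begin{conjecture}
For every finite connected quandle and every even $n\geq4$, the cokernel of $\lambda$ is a $2$-group.
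\end{conjecture}

For $n=2$, realizing the values of $\lambda$ is a four-dimensional problem, and our surgery arguments do not apply to it. For odd $n$, the kernel of $\lambda$ contains the trivially colored knots, and hence a copy of the ordinary knot concordance group. We have not determined this kernel.

\section{Appendix}

We prove Proposition \ref{model}. In the first three steps $X$ is an arbitrary quandle and $G=\As(X)$.

Let $\HH$ be the groupoid with set of objects $X$ and a morphism $g\colon x\to x\cdot g$ for each $g\in G$. The elements $e_x$ form a natural automorphism of the identity functor. Hence there is a functor $\sigma\colon\HH\times\Z\to\HH$ with $\sigma(g,l)=e_x^lg$. Let $\overline\HH$ be the quotient of $\HH$ in which $g$ is identified with all $e_x^lg$.

Define $U^{fr}$ and $U^{or}$ as the double mapping cylinders of
$$BG\longleftarrow B\HH\times B\Z\xrightarrow{\ \pr\ }B\HH
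\qquad\text{and}\qquad
BG\longleftarrow B\HH\longrightarrow B\overline\HH .$$
The right-hand diagram uses the obvious functors, and the left arrow of the first is $\sigma$ followed by $\HH\to G$. The functor $\sigma$ induces a map $U^{fr}\to U^{or}$ which is the identity on $BG$. Let $F^{fr}\to F^{or}$ be the induced map between the homotopy fibers of the inclusions of $BG$. All these constructions are functorial in $X$.

\subsection*{Step 1. A natural map $\Phi\colon BX\to F^{fr}$}
Choose a piecewise linear function $\varphi\colon[0,1]\to[0,1]$ with $\varphi(0)=\varphi(1)=0$ and $\varphi=1$ on $[\frac14,\frac34]$. Over the cube labeled $(x_1,\ldots,x_j)$, consider the sheets
$$\Bigl\{(t,s)\in[0,1]^j\times\R:\ t_l=\tfrac12,\ \ s=\sum_{l'<l}\varphi(t_{l'})\Bigr\},\qquad l=1,\ldots,j.$$
Thicken each sheet by $\frac14$ in the directions $t_l$ and $s$. The resulting tubes are disjoint and compatible with the face maps. They form a framed link $L\times D^2\subset BX\times\R$.

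Give the $l$th sheet the color $x_l$ at the initial corner, and change its color by the quandle operation when it passes under another sheet. This agrees with the face maps. The Wirtinger rule then defines a principal $G$-covering of the complement of $L$, trivialized at $s=+\infty$.

This covering is classified by a map from the link exterior to $BG$. Together with the colors, it also gives a map $L\to B\HH$. On $L\times S^1$ the two maps are related by $\sigma$, because the monodromy around a sheet of color $x$ is $e_x$. We obtain a map $BX\times[-\infty,\infty]\to U^{fr}$ which sends the top to the base point and the bottom into $BG$. Its adjoint is $\Phi$.

The classifying maps can be chosen naturally in $X$. By induction on $j$, choose them over the cube $(z_1,\ldots,z_j)$ of the free quandle $Q_j$ on $z_1,\ldots,z_j$. A classifying map given over the boundary of that cube always extends over the cube. Then transport the choice to all other $j$-cubes by the homomorphisms $Q_j\to X$.

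\subsection*{Step 2. $\Phi$ is a homotopy equivalence}
The space $U^{fr}$ is simply connected, since the $e_x$ generate $G$. So $F^{fr}$ is connected.

Make a map from a sphere to $U^{fr}$ transverse to $B\HH$. This identifies $\pi_{j+1}(U^{fr})$ with the cobordism group of framed codimension two links in $\R^{j+1}$, equipped with a $G$-covering of the complement and compatible colors. Link groups are generated by meridians, so these data are just an $X$-coloring.

For $j\geq2$ we have $\pi_j(F^{fr})\cong\pi_{j+1}(U^{fr})$. By construction, $\Phi_*$ sends a transverse map $S^j\to BX$ to the pullback of $L$, up to sign. It is an isomorphism by Theorem \ref{FRS}.

The group $\pi_1(F^{fr})=\pi_2(U^{fr},BG)$ is generated by colored meridian disks, and these are the images of the edges of $BX$. So $\Phi_*$ is onto on $\pi_1$. It is injective because its composition with $\pi_1(F^{fr})\to G$ is the standard isomorphism $\pi_1(BX)=\As(X)$.

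\subsection*{Step 3. Degenerate chains}
The composition $BX\to F^{fr}\to F^{or}$ gives a natural chain map $\psi$ from $C^R_*(X)$ to the singular chains of $F^{or}$. Litherland and Nelson \cite{LN} showed that the projection $\pi\colon C^R_*\to C^Q_*$ is split by the natural chain map
$$\alpha(x_1,\ldots,x_j)=x_1\otimes(x_2-x_1)\otimes\cdots\otimes(x_j-x_{j-1}).$$
Thus $\psi(1-\alpha\pi)$ is a natural chain map which vanishes in degrees at most $1$.

The functor $C^R_j$ is free on the model $Q_j$. For $X=Q_j$, the group $G$ is free on the $e_{z_l}$, there are $j$ orbits, and the stabilizer of $z_l$ is $\langle e_{z_l}\rangle$. So $U^{or}$ is equivalent to a wedge of circles with a disk attached to each, and is contractible. Hence $F^{or}\simeq BG$ has no homology in degrees at least $2$. By the method of acyclic models, $\psi(1-\alpha\pi)$ is null-homotopic. Therefore $\psi_*=\psi_*\alpha_*\pi_*$ factors through $H^Q_*(X)$ for every $X$.

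\subsection*{Step 4. The quandles $X(k,\omega)$}
The part of $U^{fr}$ formed by $BG$ and the cone over the object $x_0$ is equivalent to $U=BG\cup_\mu D^2$. For $X=X(k,\omega)$, the stabilizer of $x_0$ is $\langle\mu\rangle$. So $B\HH\simeq S^1$ and $B\overline\HH$ is contractible, and the composition $U\to U^{fr}\to U^{or}$ is an equivalence. Hence so is $F\to F^{fr}\to F^{or}$.

Using this equivalence and $\Phi$, we obtain maps $i$ and $r$ with $ri\simeq\mathrm{id}$. Property (i) is Step 3. For a colored $n$-knot with $n\geq2$, the map $K\to B\HH$ is null-homotopic. The class of $K$ in $\pi_{n+2}(U^{fr})$ is therefore the image of $\tau(K)$, and Step 2 gives property (ii). \qed

\end{document}
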